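\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\cE}{\mathcal E}
\newcommand{\bE}{\overline{\mathcal E}}

\begin{document}

\title{Function field $P$-adic $L$-values are almost always units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the leading coefficient at a positive integer of a $P$-adic Artin $L$-series of a geometric extension of $\mathbb F_q(\theta)$ is a unit for almost all primes $P$. The bound on the exceptional primes saves a power and is uniform in the integer. We deduce a density one form of the analogue of Gras's $p$-rationality conjecture, and we show that almost all $P$ are regular at all indices $0<|n|\leq |P|^{1/6-\epsilon}$.
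\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In cyclotomic theory, the non-vanishing of a $p$-adic $L$-value says that some arithmetic group is finite. To show that the group is trivial, one needs the value to be a unit, which is much harder. In this article we prove that, over function fields, it is a unit for almost all primes.

Let $A=\mathbb F_q[\theta]$ and $K=\mathbb F_q(\theta)$. Let $p$ be the characteristic, and let $k$ be an algebraic closure of $\mathbb F_q$. For a prime (a monic irreducible element) $P$ of $A$ of degree $d$, set $|P|=q^d$ and embed $k$ in $\mathbb C_P$. A Dirichlet character of type $s$ is a map $\chi(a)=a(\eta_1)\cdots a(\eta_s)$ with $\eta_i\in k$. For $n\in\mathbb Z$, Goss's $P$-adic $L$-series is
$$L_P(n,\chi;z)=\sum_{a\ {\rm monic},\ P\nmid a}\frac{\chi(a)}{a^n}z^{\deg a}.$$
It has a trivial zero at $z=1$ when $n\equiv s\pmod{q-1}$. We write $L_P^*(n,\chi)$ for its value at $z=1$, after division by $1-z$ in that case. B.~Angl\`es and F.~Tavares Ribeiro \cite{ATR}, extending \cite{ATA}, proved that $L_P^*(1,\chi)\neq0$ for every $P$ (assuming $q\geq3$ if $s=0$). They also proved analogues of Greenberg's conjectures for almost all characters of a given type. Here we let the prime vary, and ask how often $L_P^*(n,\chi)$ is non-zero \emph{modulo} $P$.

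We first recall the two classical problems that this question imitates.

\noindent{\sl The $p$-rationality conjecture.} G.~Gras (\cite{GRA}, Conjecture 8.11) predicts that a number field is $p$-rational for all large $p$. Others expect this for a set of primes of density one (see \cite{BGKK}). For a totally real field and large $p$, the condition means that the normalized residue of the $p$-adic zeta function is a unit. It implies the conjectures of Leopoldt and Greenberg at $p$. See \cite{MR} for results conditional on the $abc$ conjecture.

\noindent{\sl Non-vanishing of $B_{p-n}$.} For odd $n\geq3$ one expects that $p$ rarely divides the Bernoulli number $B_{p-n}$. Building on \cite{MAT}, H.~Bachmann \cite{BAC} recently showed that $p\nmid B_{p-3}$ for infinitely many $p$; see also \cite{NW} for Wieferich primes. At the other end of the range, almost all $p$ divide no $B_n$ with $n$ even and at most $p^{1/2-\epsilon}$ \cite{CHE}.

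Over $A$, D.~Thakur \cite{THA} showed for $q>2$ that $P$ divides the $P$-adic zeta value at $1$ exactly when $P$ is a Wieferich prime for the Carlitz module. There are infinitely many non-Wieferich primes \cite{NGU}, and the expected frequency of Wieferich primes is known on average over Drinfeld modules \cite{CGL}. Certain finite zeta values in several variables are shown to be non-zero in \cite{PP}. The numbers $B_{p-n}$ have two analogues. For Bernoulli--Carlitz numbers, Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT} proved non-vanishing modulo all $P$ of large degree (see also \cite{LH}), the point being that the exceptional primes divide one fixed polynomial. In their introduction they raise the same question for the Bernoulli--Goss numbers $\beta(i)$. These govern the class groups of cyclotomic function fields, and $\beta(q^d-1-n)\equiv L_P^*(n,1)\pmod P$. No fixed polynomial is available in this case.

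Our main result (Theorem \ref{main}) concerns the twists by $\chi$ of an irreducible representation $\rho$, of dimension $m$ over $k$, of the group of a finite geometric Galois extension of $K$. Let $L_P^*(n,\rho,\chi)$ be the value at $z=1$ of the $P$-adic $L$-series with its trivial zeros removed. Then, for all $n\geq1$, all $\chi$ of type $s$ and all $d$,
$$\#\{P:\ \deg P=d,\ L_P^*(n,\rho,\chi)\text{ is not a unit}\}\leq C\,(s+d)\,n^{\delta}q^{(1-\delta)d},$$
where $\delta=1/(3^{m^2}+2)$ and $C$ depends only on the extension. For Dirichlet characters $\delta=1/5$. In Section 6 we deduce the following.

\noindent{\sl $P$-rationality.} Let $q\geq3$ and let $F/K$ be a finite extension, abelian or not, in which $\infty$ splits completely. Then the $P$-adic zeta value $\zeta_{F,P}(1)$ is a unit for a set of primes $P$ of density one (Corollary \ref{gras}).

\noindent{\sl Partial regularity.} Let $\alpha<1/6$. Almost all primes $P$ divide none of the numbers $\beta(n)$ and $\beta(|P|-1-n)$ with $1\leq n\leq|P|^\alpha$. The corresponding components of the $p$-class group of the $P$th cyclotomic function field are therefore trivial (Corollary \ref{regular}). This answers the question of \cite{ANT}.

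We do not prove that the exceptional primes are finite in number, and the usual heuristic suggests that they are not. Nor do we obtain infinitely many regular primes, which would require all $n<|P|$ at once.

The proof has three steps. As in \cite{APT} and \cite{ANT}, we write $-n=(q^e-n)-q^e$, so as to work at the integer $1$ with several variables. In Section 3, the trace formula shows that at an exceptional prime a certain $m\times m$ matrix is singular. Its entries are truncations of solutions of a Mahler equation that does not depend on $P$. The degree of its determinant may exceed $q^d$, so counting roots gives nothing. In Section 5 we use instead an auxiliary polynomial. This is Stepanov's method, which D.~Mit'kin \cite{MIT} and D.~R.~Heath-Brown \cite{HB} applied to the truncated logarithm modulo $p$. It requires a zero estimate that is uniform in $n$ and $\chi$, and we prove one in Section 4. That estimate is in the spirit of those of Mahler's method, and its last step adapts the standard proof that algebraically dependent solutions of first order equations satisfy a linear relation (see \cite{NIS}).

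\section{Preliminaries}

\subsection{Background on curves and heights}${}$\par
Let $F/K$ be a finite Galois extension with group $G$. We assume that it is geometric, that is, $\mathbb F_q$ is algebraically closed in $F$. Let $X$ be the smooth projective curve over $\mathbb F_q$ with function field $F$. When $\theta$ is viewed as a function on $X$ we denote it by $Y$. Let $O_F$ be the integral closure of $\mathbb F_q[Y]$ in $F$.

Let $T$ be an indeterminate and $\Omega$ an algebraic closure of $k(T)$. We denote by
$$E\subset\cE=E(T)\subset\bE$$
the function fields of $X$ over $k$, $k(T)$ and $\Omega$. Let $\tau$ be the $\Omega$-algebra endomorphism of $\bE$ that raises the elements of $F$ to the $q$th power. Thus $\tau T=T$, and $(\tau g)(y)=g(\Fr y)$, where $\Fr$ is the $q$-Frobenius of $X$. We have
$$\tau^jE=E^{q^j},\qquad\tau^j\cE=E^{q^j}(T),\qquad\tau^j\bE=\bE^{q^j}.$$

The \emph{height} $\hgt$ of a finite family of functions on $X$ is the degree of the least effective divisor that bounds all their poles. It is unchanged by extension of constants, and $T$ counts as a constant. The height of a matrix or of a polynomial is that of the family of its coefficients. We shall use the following standard facts.
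\begin{itemize}
\item A non-zero function $g$ has a divisor of zeros of degree $\hgt(g)$, and $\hgt(\tau g)=q\hgt(g)$.
\item Polynomial expressions of degree $\leq B$, with constant coefficients, in a family of height $N$ form a family of height $\leq BN$.
\item If a polynomial $\Psi'$ divides $\Psi\neq0$ and has a coefficient equal to $1$, then $\hgt(\Psi')\leq\hgt(\Psi)$. This is Gauss's lemma at each place.
\end{itemize}

\subsection{$L$-functions}${}$\par
Let $\rho:G\to GL(V)$ be a representation of dimension $m$ over $k$. Let $\chi(a)=a(\eta_1)\cdots a(\eta_s)$, where $s\geq0$ and $\eta_1,\dots,\eta_s\in k$ are arbitrary. For $n\in\mathbb Z$ we set
$$L_P(n,\rho,\chi;z)=\prod_{Q\neq P}\det\big(1-\chi(Q)Q^{-n}z^{\deg Q}\rho(\sigma_Q)^{-1}\mid V^{I_Q}\big)^{-1}.$$
Here $Q$ runs through the primes of $A$, $I_Q$ is an inertia group and $\sigma_Q$ is an arithmetic Frobenius.

The module $M=(O_F\otimes_{\mathbb F_q}V)^G$ is free of rank $m$ over $k[Y]$ and stable under $\tau$. We view its elements as $V$-valued functions on $X$. On $M_\infty=M\otimes_{k[Y]}k((1/Y))$, let $\deg u\in\mathbb Q\cup\{-\infty\}$ be the largest order of a pole of $u$ above $\infty$, normalized by $\deg Y=1$. Then $\deg\tau u=q\deg u$, and $\deg u\geq0$ for non-zero $u\in M$.

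We use Anderson's trace formula \cite{AND} in Taelman's form (\cite{TAE}; see \cite{ATA} or \cite{BP} for coefficients in an extension of $\mathbb F_q$). Let $N$ be a free $k[Y]$-module of finite rank, and let $\psi:N\to N$ be $k$-linear with $\psi(Yu)=Y^q\psi(u)$. Then, for every sufficiently small ball $\mathcal B$ of $N_\infty=N\otimes_{k[Y]}k((1/Y))$,
\begin{equation}\label{trace}
\prod_Q{\det}_k(1-z\psi\mid N/Q(Y)N)^{-1}={\det}_k\big(1-z\psi\mid N_\infty/(N+\mathcal B)\big).
\end{equation}

For $\mu\in\frac1{q-1}\mathbb Z$, let $\Lambda_\mu$ and $\Lambda_\mu^0$ be the balls $\{\deg u\leq-\mu\}$ and $\{\deg u<-\mu\}$ of $M_\infty$. The Euler factor at infinity is
$$\varepsilon_\mu(z)={\det}_k\big(1-z(-Y)^{(q-1)\mu}\tau\mid\Lambda_\mu/\Lambda_\mu^0\big).$$
Conjugation by $Y$ shows that it depends only on $\mu$ modulo $\mathbb Z$. We write $PM$ for $P(Y)M$.

\begin{lemma}\label{factor}
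Let $\varphi\in k(Y)$ have leading term $(-Y)^{(q-1)\mu}$ at infinity, with $\mu>0$. Suppose that $P(Y)^{q-1}\varphi$ is a polynomial which vanishes at some root of $P$. Put $N_Q(\varphi)=\prod_{Q(\alpha)=0}\varphi(\alpha)$. Then
\begin{multline*}
\prod_{Q\neq P}\det\big(1-N_Q(\varphi)z^{\deg Q}\rho(\sigma_Q)^{-1}\mid V^{I_Q}\big)^{-1}\\
=\varepsilon_\mu(z)\det\big(1-z\varphi\tau\mid M_\infty/(PM+\Lambda_\mu)\big).
\end{multline*}
\end{lemma}
\begin{proof}
Apply \eqref{trace} to $N=PM$ and $\psi=\varphi\tau$. We have $PM\cap\Lambda_\mu=0$, and $\psi$ is nilpotent on $\Lambda_\mu^0/\mathcal B$. This gives the right-hand side.

On $N/PN$ the map $\psi$ is conjugate to $P^{q-1}\varphi\tau$ acting on $M/PM$. Its $(\deg P)$th power is zero, so the factor at $P$ is $1$.

Let $Q\neq P$, so that $N/QN=M/QM$. Choose a point of $X(k)$ above each root of $Q$. Evaluation at these points maps $M/QM$ to the sum of the spaces $V^I$, where $I$ runs through their stabilizers. An element of the kernel vanishes at all points above $Q$, so $\psi$ is nilpotent on the kernel. The map is onto. Indeed, given one of the points and $v\in V^I$, take an $I$-invariant $g\in O_F\otimes k$ equal to $1$ there and to $0$ at the other points above $Q$, and use $\sum_{\sigma\in G/I}\sigma(g)\,\rho(\sigma)v$. Finally, $\psi$ permutes the summands cyclically, and $\psi^{\deg Q}$ acts on $V^{I_Q}$ as $N_Q(\varphi)\rho(\sigma_Q)^{-1}$.
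\end{proof}

\subsection{$P$-adic interpolation}${}$\par
Let $\nu$ be the order of vanishing at $z=1$ of $\varepsilon_{(s-n)/(q-1)}$. It does not depend on $P$. If $\infty$ splits completely in $F$, then $M_\infty\simeq V\otimes k((1/Y))$, and so
\begin{equation}\label{nu}
\nu=m\ \text{ if } n\equiv s\pmod{q-1},\qquad\nu=0\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{interp}
The coefficients of $(1-z)^{-\nu}L_P(n,\rho,\chi;z)$ are integers of $\mathbb C_P$ and tend to $0$.
\end{lemma}
\begin{proof}
For $n<0$, apply Lemma \ref{factor} to $\varphi=(t-Y)^{-n}\prod_i(\eta_i-Y)$ for every $t\in k$. The specializations of the series at $\theta=t$ are polynomials of bounded degree, so the series lies in $k[\theta][z]$. In general, replacing $n$ by $n-(|P|-1)q^j$ does not change the series modulo $P^{q^j}$.
\end{proof}

We may therefore set
$$L_P^*(n,\rho,\chi)=\big((1-z)^{-\nu}L_P(n,\rho,\chi;z)\big)\big|_{z=1}.$$
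The embedding of $k$ in $\mathbb C_P$ singles out the root $\zeta\in k$ of $P$ to which $\theta$ reduces. The reduction of the $L$-series is obtained by replacing each $Q^{-n}$ by $Q(\zeta)^{-n}$. We call $\zeta$ \emph{exceptional} if $L_P^*(n,\rho,\chi)$ is not a unit, and we call $P$ exceptional if one of its roots is.

\section{The truncated logarithm}

In Sections 3 to 5, $\rho$ is irreducible, and we fix a basis of $V$. The constants $C,C',C_i$ and those implied by $\ll$ depend only on $F/K$. In Sections 3 and 4 we assume that $n\geq1$ and $q\nmid n$.

\subsection{The matrix $H$}${}$\par
Let $e$ be the least integer with $q^{e-2}>n$, so that $q^e\leq q^3n$. Write $q^e-n=\sum_{j<e}c_jq^j$ in base $q$. Then $c_0\neq0$ and $c_{e-2}=c_{e-1}=q-1$. We set
$$x=T^{q^e},\qquad f=\prod_{i=1}^s(\eta_i-Y)\prod_{j<e}(T^{q^j}-Y)^{c_j},\qquad\varphi=\frac f{x-Y}.$$
Note that $\deg_Tf<\deg_Tx$. Put $\mu=(\deg_Yf-1)/(q-1)$ and $\Lambda=\Lambda_\mu$. Then $(q-1)\mu\equiv s-n\pmod{q-1}$. Also $\mu\geq2$, whence $M\cap Y\Lambda=0$. Let $D\geq s+e$ be an integer, so that $\deg_Yf\ll D$.

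Consider the spaces
$$\mathcal V=M_\infty/(M+\Lambda),\qquad\mathcal V'=M_\infty/(M+Y\Lambda).$$
We have $\dim\mathcal V=\dim\mathcal V'+m\ll D$. The operator
$$\Phi=(x-Y)-f\tau=(x-Y)(1-\varphi\tau)$$
induces a $k[T]$-linear map $\mathcal V[T]\to\mathcal V'[T]$. Its kernel plays the role of the unit module of \cite{TAE} and \cite{APT}.

The leading term of this map in $T$ is $x$ times the natural projection. In suitable bases its matrix is thus $(\Phi_1\mid\Phi_2)$, where $\Phi_1$ is square and $\Delta=\det\Phi_1\in k[T]$ is monic of degree $q^e\dim\mathcal V'$. The columns of
$$\begin{pmatrix}-{\rm adj}(\Phi_1)\Phi_2\\ \Delta\cdot{\rm Id}_m\end{pmatrix}$$
form a basis of the kernel over $k(T)$, and also after any specialization $T=\zeta$ with $\Delta(\zeta)\neq0$. Lift them to $\xi_1,\dots,\xi_m\in M_\infty[T]$, with coefficients of degree $\leq C$. There are $h_i\in M[T]$ such that
\begin{equation}\label{defh}
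\Phi\xi_i\equiv h_i\pmod{Y\Lambda[T]},\qquad\deg_Th_i\ll Dq^e,\qquad\deg h_i\ll D.
\end{equation}
Let $h$ be the $m\times m$ matrix with columns $h_i$. We set
$$H=\frac h{x-Y},\qquad\Pi_j=\prod_{i<j}\tau^i\varphi,\qquad S_j=\sum_{i<j}\Pi_i\,\tau^iH.$$
None of these objects depends on $P$. They satisfy
\begin{equation}\label{split}
S_{i+j}=S_j+\Pi_j\tau^jS_i,\qquad(1-\varphi\tau)S_j=H-\Pi_j\tau^jH,
\end{equation}
and, as functions in $\cE$,
\begin{equation}\label{htS}
\hgt(S_j,\Pi_j,\Pi_j^{-1})\ll Dq^j.
\end{equation}

\subsection{A criterion}${}$\par

\begin{proposition}\label{criterion}
Let $P$ be a prime of degree $d>e$, unramified in $F$, and let $\zeta$ be an exceptional root of $P$ with $\Delta(\zeta)\neq0$. Let $y_0\in X(k)$ satisfy $Y(y_0)=\zeta$, and put $y_j=\Fr^jy_0$. Then, at $T=\zeta$, the matrix
$$h(y_e)+f(y_e)\,S_{d-e}(y_{e+1})$$
is singular.
\end{proposition}
\begin{proof}
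Set $T=\zeta$ throughout. Then $N_Q(\varphi)=\chi(Q)Q(\zeta)^{-n}$ for $Q\neq P$, so Lemma \ref{factor} computes the reduction of $L_P(n,\rho,\chi;z)$. Since $\zeta$ is exceptional, there is $\xi\in M_\infty$ with
$$\xi\notin PM+\Lambda,\qquad\Phi\xi\in(x-Y)PM+Y\Lambda.$$
The class of $\xi$ lies in the kernel of $\Phi:\mathcal V\to\mathcal V'$. Hence $\xi\equiv\sum_iv_i\xi_i-u\pmod\Lambda$ with $v=(v_i)\in k^m$ and $u\in M$. Since $M\cap Y\Lambda=0$, we get
\begin{equation}\label{cong}
hv-(x-Y)u+f\tau u\in(x-Y)PM.
\end{equation}

Evaluating at $y_e$, where $Y=x$, gives $h(y_e)v+f(y_e)u(y_{e+1})=0$. For $1\leq j\leq d$ with $j\neq e$, evaluating at $y_j$ gives
\begin{equation}\label{rec}
u(y_j)=H(y_j)v+\varphi(y_j)u(y_{j+1}).
\end{equation}
Now $Y(y_d)=\zeta$ and $c_0\neq0$, so $\varphi(y_d)=0$. Therefore $u(y_{e+1})=S_{d-e}(y_{e+1})v$, and the matrix of the statement kills $v$.

It remains to see that $v\neq0$. If $v=0$, then \eqref{rec} shows that $u$ vanishes at $y_d,\dots,y_{e+1}$. So $\tau u$ vanishes to order at least $q\geq2$ at $y_e$. As $x-Y$ and $P$ are uniformizers there, \eqref{cong} gives $u(y_e)=0$. By \eqref{rec} again, $u$ vanishes at $y_{e-1},\dots,y_1$. Being $G$-invariant, $u$ vanishes at every point above $P$. Thus $u\in PM$ and $\xi\in PM+\Lambda$, a contradiction.
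\end{proof}

\subsection{Linear independence}${}$\par

\begin{lemma}\label{homog}
Let $1\leq l<q^{j-1}$. Every non-zero element of $\Pi_j^l\,\tau^j\bE$ has height at least $q^{j-1}$. In particular, $1-\varphi\tau$ is injective on $\bE$.
\end{lemma}
\begin{proof}
Put $c_e=-1$, and $c_i=0$ for $i<0$ or $i>e$, so that $\sum_ic_iq^i=-n$. Let $u\geq0$, and take a point of $X(\Omega)$ at which $Y=T^{q^{-u}}$. The map $Y$ is unramified there, and the order of $\Pi_j$ at this point is
$$\sum_{i<j}q^ic_{i-u}\equiv-nq^u\pmod{q^j}.$$
So a non-zero element of $\Pi_j^l\tau^j\bE$ has order $\equiv-lnq^u\pmod{q^j}$. Since $q\nmid n$ and $l<q^{j-1}$, we have $q^j\nmid ln$. Take the largest $u$ with $q^j\nmid lnq^u$. The order is then a non-zero multiple of $q^{j-1}$, which proves the first assertion. If $g=\varphi\tau g$, then $g=\Pi_j\tau^jg$ for all $j$, and so $g=0$.
\end{proof}

\begin{proposition}\label{indep}
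The $m^2$ entries of $H$ are linearly independent over $\Omega$ modulo $(1-\varphi\tau)\bE$.
\end{proposition}
\begin{proof}
The tuples $(\lambda_1,\dots,\lambda_m)\in(V^*\otimes\Omega)^m$ with $\sum_i\lambda_i(h_i)\in\Phi\bE$ form a $G$-stable subspace. Suppose that it is non-zero. As $V$ is absolutely irreducible, there is a non-zero $v\in\Omega^m$ such that the subspace contains $(v_1\lambda,\dots,v_m\lambda)$ for every $\lambda$. Hence
\begin{equation}\label{sol}
(x-Y)g-f\tau g=hv
\end{equation}
for some $g\in\bE\otimes V$. By Lemma \ref{homog}, $g$ is unique, and so it is $G$-invariant.

We first show that $g$ has no finite pole. Suppose that it has a pole at a point $y$ with $Y(y)\in\Omega\setminus k$. At $\Fr^{-1}y$ the function $\tau g$ has a pole of order at least $q$, while $f$ vanishes to order at most $q-1$. By \eqref{sol}, $g$ has a pole at $\Fr^{-1}y$ too. Repeating this gives infinitely many poles, which is absurd.

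Thus $g\in M_0\otimes_k\Omega$, where $M_0=M\otimes_{k[Y]}k(Y)$. Its class $\bar g$ in $(M_0/M)\otimes_k\Omega$ satisfies $x\bar g=Y\bar g+f\tau\bar g$. Give $\Omega$ an absolute value that is trivial on $k$ and has $|T|>1$, and give $(M_0/M)\otimes_k\Omega$ the sup norm attached to a $k$-basis of $M_0/M$. The operators $Y$ and $\tau$ are defined over $k$, so they do not increase the norm. The coefficients of $f$ have absolute value less than $|x|$. Hence $\bar g=0$, that is, $g\in M\otimes\Omega$.

Put $\xi=\sum_iv_i\xi_i-g\in M_\infty\otimes_k\Omega$. By \eqref{defh} and \eqref{sol}, $\deg\Phi\xi\leq1-\mu$. If we had $\deg\xi>-\mu$, then
$$\deg(f\tau\xi)=1+(q-1)\mu+q\deg\xi>1+\deg\xi=\deg((x-Y)\xi),$$
and so $\deg\Phi\xi>1-\mu$. Therefore $\xi\in\Lambda\otimes\Omega$, and $\sum_iv_i\xi_i=0$ in $\mathcal V\otimes\Omega$. This contradicts the independence of the $\xi_i$.
\end{proof}

\section{A zero estimate}

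Put $r=m^2$, and regard $m\times m$ matrices as vectors with $r$ coordinates. For $b\geq0$, let $\ev$ denote the substitution $T=Y^{q^b}$, and set
$$\Gamma=\ev(S_{b+1}).$$
This is well defined, because the denominators $x-Y^{q^i}$, $0\leq i\leq b$, remain non-zero. The coordinates $\Gamma_1,\dots,\Gamma_r$ lie in $E$.

\begin{proposition}\label{zero}
There is a constant $C$ with the following property. Let $N\geq D$ and $q^b\geq CN^{3^r}$. Let $\Psi\in k[T,Y,Z_1,\dots,Z_r]$ be non-zero, with $\deg_Y\Psi\leq N$ and of total degree at most $N/D$ in the $Z_i$. Then $\Psi(Y^{q^b},Y,\Gamma)\neq0$.
\end{proposition}
\begin{proof}
The substitution $\ev$ is a place of $\cE/k(T)$ with residue field $E$. Its degree is $[E:k(Y^{q^b})]\geq q^b$. So every non-zero element of $\cE$ of height less than $q^b$ is a unit at this place.

For $D\leq N<q^b$, call a non-zero $\Psi\in\cE[Z_1,\dots,Z_i]$ a \emph{relation of size $N$} if
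$$D\deg\Psi\leq N,\qquad\hgt(\Psi)\leq N,\qquad\ev(\Psi)(\Gamma_1,\dots,\Gamma_i)=0.$$
We prove, by induction on $i\leq r$, that there is $C_i$ such that no relation of size $N$ in $i$ variables exists when $q^b>C_iN^{3^i}$. This suffices, since the polynomial of the statement has height at most $[F:K]N$. For $i=0$ we can take $C_0=1$.

Let $i\geq1$, let $C_i$ be large, and suppose that $\Psi$ is such a relation. By Gauss's lemma we may replace $\Psi$ by one of its irreducible factors, scaled so that a monomial of top degree has coefficient $1$. Let $B\leq N/D$ be its degree. By induction, $\Psi$ involves $Z_i$.

Let $j$ be least with $q^{j-1}>C'N$, where $C'\geq1$ is a constant fixed in Step 2, independently of $C_i$. Then $q^j\ll N$, and $j\leq b$. Using only the first $i$ coordinates of $S_j$, put
$$\Psi^*(Z)=\Pi_j^{-B}\,\Psi(S_j+\Pi_jZ).$$
This polynomial is irreducible and has the same top degree form as $\Psi$. By \eqref{htS}, $\hgt(\Psi^*)\ll N+BDq^j\ll N^2$. By \eqref{split}, $\ev(\Psi^*)$ vanishes at $W=\ev(\tau^jS_{b+1-j})$, whose coordinates lie in $E^{q^j}$.

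\smallskip
\noindent{\sl Step 1: the coefficients of $\Psi^*$ lie in $\tau^j\cE$.}
Suppose not. Let $u<q^j$ be the largest power of $p$ such that they all lie in $E^u(T)$. Since $Y$ is a separating element of $E$, there is a $k(T)$-derivation $\partial=d/d(Y^u)$ of $E^u(T)$, and its kernel is $E^{pu}(T)$. It kills $Y^{q^b}$, so it commutes with $\ev$. It also kills $W$. Applying it to the coefficients of $\Psi^*$, we obtain a non-zero polynomial $\partial\Psi^*$ with $\ev(\partial\Psi^*)(W)=0$.

The field $E^u(T)$ has the same genus as $X$, and $Y^u$ has degree $[F:K]$ in it. So, in that field, $\partial$ at most doubles the height of a family, up to a bounded term. Heights in $\cE$ are $u$ times as large. Thus
$$\hgt(\partial\Psi^*)\leq2\hgt(\Psi^*)+O(u)\ll N^2.$$

The coefficient $1$ of $\Psi^*$ is killed by $\partial$, so $\Psi^*$ does not divide $\partial\Psi^*$. Their resultant with respect to $Z_i$ is therefore non-zero. It has degree at most $2B^2$ and height $\ll BN^2\ll N^3$, and its image under $\ev$ vanishes at $W$. Substitute $(Z-S_j)/\Pi_j$ for $Z$. This adds $O(B^2Dq^j)=O(N^3)$ to the height. We obtain a relation of size $O(N^3)$ in $i-1$ variables, which contradicts the induction hypothesis when $C_i$ is large.

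\smallskip
\noindent{\sl Step 2: a linear relation.}
Let $\Psi_l$ and $\Psi_l^*$ be the homogeneous parts of degree $B-l$ of $\Psi$ and $\Psi^*$. The coefficients of $\Psi_0=\Psi_0^*$ lie in $\tau^j\cE$ and have height less than $q^j$, so they are constants. Write $\Psi_0=\Theta^\pi$, where $\pi\leq B$ is a power of $p$ and $\Theta\in\Omega[Z]$ has a non-zero partial derivative.

The degrees that occur in $\Theta(S_j+\Pi_jZ)^\pi$ are multiples of $\pi$. So if $1\leq l<\pi$ and $\Psi_1=\dots=\Psi_{l-1}=0$, then $\Psi_l=\Pi_j^l\Psi_l^*$. By Step 1 and Lemma \ref{homog}, $\Psi_l=0$. Hence $\Psi_l=0$ for all $1\leq l<\pi$, and
$$\Psi_\pi+\Big(\sum_{\alpha\leq i}S_{j,\alpha}\frac{\partial\Theta}{\partial Z_\alpha}\Big)^\pi=\Pi_j^\pi\Psi_\pi^*.$$
Choose a monomial whose coefficients $\lambda_\alpha\in\Omega$ in the $\partial\Theta/\partial Z_\alpha$ are not all zero, and let $\lambda$ be the linear form with these coefficients. Let $g$ be the coefficient in $-\Psi_\pi$ of the $\pi$th power of this monomial. Then
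$$\lambda(S_j)^\pi-g\in\Pi_j^\pi\,\tau^j\bE.$$
The additive group $\Pi_j^\pi\tau^j\bE$ is stable under $\varphi^\pi\tau$. Applying $1-\varphi^\pi\tau$ and using \eqref{split}, we get
$$\lambda(H)^\pi-g+\varphi^\pi\tau g\in\Pi_j^\pi\,\tau^j\bE.$$
This element has height at most $(q+1)N+O(\pi D)\leq C'N$, and this inequality is our choice of $C'$. By Lemma \ref{homog} the element is zero.

Iterating, we find $g=\lambda(S_J)^\pi+\Pi_J^\pi\tau^Jg$ for all $J$. Taking $q^J\geq\pi$ shows that $g=g_1^\pi$ with $g_1\in\bE$. Then $\lambda(H)=g_1-\varphi\tau g_1$, which contradicts Proposition \ref{indep}.
\end{proof}

\section{Non-vanishing modulo $P$}

We can now prove the main result.

\begin{theorem}\label{main}
Let $F/K$ be a finite geometric Galois extension, and let $\rho$ be an irreducible representation of its group, of dimension $m$ over $k$. Put $\delta=1/(3^{m^2}+2)$. There is a constant $C$, depending only on $F/K$, with the following property. For all $n\geq1$, all $\chi$ of type $s\geq0$ and all $d\geq1$, at most
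$$C\,(s+d)\,n^\delta q^{(1-\delta)d}$$
primes of degree $d$ are exceptional. For every other prime $P$ of degree $d$, and every embedding of $k$ in $\mathbb C_P$, the value $L_P^*(n,\rho,\chi)$ is a unit.
\end{theorem}

The auxiliary polynomial comes from the next lemma, in which $Z$ is a generic $m\times m$ matrix.

\begin{lemma}\label{aux}
Let $U\geq1$ be an integer, and let $\gamma$ be an $m\times m$ matrix over $E$ with $\hgt(\gamma)\ll DU$. For every integer $B$ larger than a suitable constant, there is a non-zero $\Psi\in k[T,Y,Z]$ with
$$\deg_T\Psi\ll U/B,\qquad\deg_Y\Psi\leq DB,\qquad\deg_Z\Psi\leq B,$$
such that $\det Z$ divides $\Psi(Y,Y^U,\gamma+Z)$ in $E[Z]$.
\end{lemma}
\begin{proof}
If we allow $\deg_T\Psi<J$, we have at least $JDB\binom{B+r}r$ unknown coefficients in $k$. The coefficients of $\Psi(Y,Y^U,\gamma+Z)$ lie in a fixed Riemann--Roch space, of dimension at most $C(J+DBU)$. The polynomials of degree at most $B$ span a subspace of $k[Z]/(\det Z)$ of dimension
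$$\binom{B+r}r-\binom{B-m+r}r\leq\frac{mr}B\binom{B+r}r.$$
So there is a non-zero solution as soon as $JDB^2>mrC(J+DBU)$. This holds if $B^2>2mrC$ and $J=\lceil2mrCU/B\rceil$.
\end{proof}

\noindent{\sl Proof of Theorem \ref{main}.}
We have $Q(\zeta)^{-qn}=Q(\zeta^q)^{-n}$ and $qn\equiv n\pmod{q-1}$. So $n$ and $qn$ have the same exceptional primes, and we may assume that $q\nmid n$. Put $D=s+d$. Since $q^e\leq q^3n$, it is enough to prove the bound $O(Dq^{d-\delta(d-e)})$.

Let
$$B=\lfloor c\,q^{\delta(d-e)}/D\rfloor,$$
where $c>0$ is a small constant. If $B$ is bounded by a constant, the bound is trivial, because there are at most $q^d$ primes of degree $d$. So we assume that $B$ is large. In particular $d>e$, and $D\geq s+e$.

Let $b$ be least with $q^b\geq C(DB)^{3^r}$, where $C$ is the constant of Proposition \ref{zero}. Since $3^r+2=1/\delta$, for small $c$ we have
\begin{equation}\label{choice}
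(DB)^2q^b\leq q^{d-e-1}.
\end{equation}
Thus $a=d-e-1-b\geq0$. Let $\Gamma=\ev(S_{b+1})$ as in Section 4, and define a second matrix over $E$ by
$$\gamma=-\left.\frac{\tau^eh+\tau^ef\cdot\tau^{e+1}S_a}{\tau^ef\cdot\tau^{e+1}\Pi_a}\right|_{T=Y}.$$

We bound the heights of these matrices by clearing denominators. At $T=Y$ and for $l\geq e$, each of $\tau^lf$, $\tau^lh$ and $\tau^l(x-Y)$ has degree $\ll Dq^l$. Only the indices $l\leq e+a$ occur in $\gamma$, each a bounded number of times in each term. Next, $S_{b+1}$ has denominator $\prod_{i\leq b}(x-Y^{q^i})$. This denominator and the numerator have degree $\ll Dq^e$ in $T$, and their coefficients have degree $\ll Dq^b$. Therefore
\begin{equation}\label{heights}
\hgt(\gamma)\ll Dq^{d-b},\qquad\hgt(\Gamma)\ll Dq^{e+b}.
\end{equation}

Let $\Psi$ be given by Lemma \ref{aux} with $U=q^{d-b}$, and set
$$R=\Psi(Y^{q^b},Y,\Gamma)\in E.$$
By Proposition \ref{zero} with $N=DB$, we have $R\neq0$. By \eqref{heights} and \eqref{choice},
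$$\hgt(R)\ll q^d/B+BDq^{e+b}\ll q^d/B.$$

Now let $P$ be an exceptional prime of degree $d$, with exceptional root $\zeta$. We discard $P$ if it ramifies in $F$, if it vanishes at some $\eta_i$, or if $\Delta(\zeta)=0$. This removes $O(Dq^e)$ primes, which is within the bound. Take $y_0,y_1,\dots$ as in Proposition \ref{criterion}.

At $T=\zeta$ we have $f(y_l)\neq0$ for $e\leq l<d$, and $Y(y_l)\neq x$ for $e<l\leq d$. Hence $\gamma$ is regular at $y_0$ and $\Gamma$ is regular at $y_{d-b}$. Since $Y(y_{d-b})^{q^b}=\zeta$, the matrix $\Gamma(y_{d-b})$ is the value of $S_{b+1}(y_{d-b})$ at $T=\zeta$. By \eqref{split}, $S_{d-e}=S_a+\Pi_a\tau^aS_{b+1}$. So the matrix of Proposition \ref{criterion} equals
$$f(y_e)\,\Pi_a(y_{e+1})\,\big(\Gamma(y_{d-b})-\gamma(y_0)\big),$$
and the scalar factor is non-zero. Thus $\Gamma(y_{d-b})-\gamma(y_0)$ is singular. By the defining property of $\Psi$,
$$R(y_{d-b})=\Psi\big(\zeta,\zeta^{q^{d-b}},\Gamma(y_{d-b})\big)=0.$$
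The point $y_{d-b}$ lies above $P$, so distinct primes give distinct zeros of $R$. Their number is at most $\hgt(R)\ll q^d/B\ll Dq^{d-\delta(d-e)}$. \qed

\section{Application to zeta values and class groups}

\subsection{The case of zeta functions}${}$\par
Let $F/K$ now be a finite separable extension whose Galois closure is geometric. This holds, for example, when $F$ is totally real, that is, when $\infty$ splits completely in $F$. We set
$$\zeta_{F,P}(n;z)=\sum_{\mathfrak a}N(\mathfrak a)^{-n}z^{\deg N(\mathfrak a)},\qquad\zeta_{F,P}(n)=\zeta_{F,P}(n;1).$$
The sum is over the non-zero ideals prime to $P$ of the integral closure of $A$ in $F$, and $N(\mathfrak a)$ is the monic generator of the norm.

\begin{corollary}\label{gras}
Let $n\geq1$. There is $\delta>0$, depending only on $[F:K]$, such that, for all but $O_{F,n}(dq^{(1-\delta)d})$ primes $P$ of degree $d$, the first non-zero Taylor coefficient of $\zeta_{F,P}(n;z)$ at $z=1$ is a unit. If $F$ is totally real and $q-1\nmid n$, then $\zeta_{F,P}(n)$ is a unit for these primes.
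\end{corollary}
\begin{proof}
The series is the $L$-series of a permutation representation over $k$. It agrees with the product of the $L$-series of the composition factors, except for the Euler factors at the finitely many ramified primes $Q$. On both sides, these are products of terms $(1-cQ^{-n}z^{\deg Q})^{-1}$ with $c\in k$. Such a term is a $P$-adic unit at $z=1$ for all but finitely many $P$. Now apply Theorem \ref{main} to each composition factor, and use \eqref{nu}.
\end{proof}

Let $q\geq3$ and let $F$ be totally real. By the $P$-adic class formula of A.~Lucas \cite{LUC}, the non-vanishing of $\zeta_{F,P}(1)$ is equivalent to Leopoldt's conjecture at $P$ for Taelman's units of the Carlitz module (see also \cite{ANG}). That this value is a unit is the analogue of the $p$-rationality of a totally real number field.

\subsection{The case of cyclotomic function fields}${}$\par
We now take $F=K$, so that $\delta=1/5$, and use the uniformity of Theorem \ref{main}. Recall that there are about $q^d/d$ primes of degree $d$.

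\begin{corollary}\label{simult}
Let $0<\alpha<1/16$. All but $O(dq^{(4+16\alpha)d/5})$ primes $P$ of degree $d$ have the following property: $L_P^*(n,\chi)$ is a unit for every $1\leq n\leq|P|^\alpha$ and every primitive Dirichlet character $\chi$ whose conductor has degree at most $\alpha d$.
\end{corollary}
\begin{proof}
There are $O(q^{2\alpha d})$ such characters, and each has type at most $(q-1)\alpha d$. Sum the bound of Theorem \ref{main} over $\chi$ and $n$.
\end{proof}

For $i\geq1$, the sum $\sum_{a\ {\rm monic}}a^iz^{\deg a}$ is a polynomial in $z$. Its degree is at most the sum of the base $q$ digits of $i$ divided by $q-1$ (\cite{GOS}, chapter 8). The Bernoulli--Goss number $\beta(i)\in A$ is its value at $z=1$, after division by $1-z$ if $q-1\mid i$.

Let $W_P$ be the ring of Witt vectors of $A/PA$. Let $\mathcal C_P$ be the group of degree zero divisor classes of the $P$th cyclotomic function field, tensored with $W_P$. Let $\omega:(A/PA)^\times\to W_P^\times$ be the Teichm\"uller character of the Galois group. D.~Goss and W.~Sinnott \cite{GS} proved that, for $1\leq i\leq|P|-2$, the component $\mathcal C_P(\omega^{-i})$ is non-zero if and only if $P$ divides $\beta(i)$.

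\begin{corollary}\label{regular}${}$\par
\noindent i) For $1\leq n\leq q^d-2$, the number of primes of degree $d$ that divide $\beta(q^d-1-n)$ is $O(dn^{1/5}q^{4d/5})$. The implied constant depends only on $q$.\par
\noindent ii) Let $0<\alpha<1/6$. For all but $O(dq^{(4+6\alpha)d/5})$ primes $P$ of degree $d$, we have
$$\mathcal C_P(\omega^n)=\{0\}\quad\text{for all integers }n\text{ with }0<|n|\leq|P|^\alpha.$$
\end{corollary}
\begin{proof}
For $P$ of degree $d$ we have $\beta(q^d-1-n)\equiv L_P^*(n,1)\pmod P$, so i) follows from Theorem \ref{main}. Summing over $n$ gives ii) for positive $n$.

For negative $n$, put $i=-n$. Modulo $\theta$, the polynomial $\sum_aa^iz^{\deg a}$ equals $1-z$ if $q-1\mid i$, and $1$ otherwise. So $\beta(i)\equiv1\pmod\theta$, and $\beta(i)$ is a non-zero polynomial of degree at most $di$. It has at most $i$ prime factors of degree $d$. This excludes at most $q^{2\alpha d}$ further primes.
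\end{proof}

\end{document}
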